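\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}

\begin{document}

\title[Sharp weighted estimates for holomorphic functions]{Sharp weighted $\gamma$-norm estimates for vector-valued holomorphic functions}
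\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veraar and Weis characterized type $p$ and cotype $q$ by embeddings
\[L^p(X)\subseteq\gamma(X)\subseteq L^q(X)\]
for holomorphic functions, where each inclusion passes to a smaller strip. We prove such embeddings without loss of domain in every reproducing kernel subspace of an $L^2$-space. The weight is a power of the kernel, and the constant is less than $1.54$ times the type or cotype constant. On the strip we determine all pairs of translation invariant measures for which the embeddings characterize type and cotype. For cotype the scalar condition is enough. For type $p<2$ a strictly stronger Lorentz condition is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

For functions with values in a general Banach space $X$, the $\gamma$-norms of Kalton and Weis \cite{KW} take the place of the classical square functions. Bochner norms are much easier to compute, but the inclusion $L^2(X)\subseteq\gamma(X)$ requires type $2$ and its reverse requires cotype $2$. Veraar and Weis \cite[Theorems 4.1 and 4.2]{VW} found that for holomorphic functions every type and cotype can be used. If $0\le a<b$, then type $p$ and cotype $q$ are equivalent, respectively, to the estimates
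\begin{equation}\label{eq:VW}
\begin{aligned}
\sum_\pm\|f(\cdot\pm ia)\|_{\gamma(\R;X)}&\le C\sum_\pm\|f(\cdot\pm ib)\|_{L^p(\R;X)},\\
\sum_\pm\|f(\cdot\pm ia)\|_{L^q(\R;X)}&\le C\sum_\pm\|f(\cdot\pm ib)\|_{\gamma(\R;X)}
\end{aligned}
\end{equation}
for holomorphic functions on a strip containing these lines. Their proof uses the mean value property in the gap between $a$ and $b$. We strengthen this characterization in two ways.

First, no gap is needed and the domain can be arbitrary. Let $\cH\subseteq L^2(S)$ be any reproducing kernel space, for instance a Bergman space with any admissible weight on any domain in $\C^n$, and let $\kappa$ be its kernel on the diagonal. We show in Theorem \ref{thm:kernel} that every $f$ which belongs weakly to $\cH$ satisfies
\begin{equation}\label{eq:intro}
\frac{1}{\Lambda c_q(X)}\|\kappa^{\frac1q-\frac12}f\|_{L^q(S;X)}\le\|f\|_{\gamma(S;X)}\le\Lambda\tau_p(X)\|\kappa^{\frac1p-\frac12}f\|_{L^p(S;X)}.
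\end{equation}
Here $\tau_p(X)$ and $c_q(X)$ are the Gaussian type and cotype constants, and throughout the paper
\[\Lambda=8/\sqrt{27}<1.54.\]
On every simply connected proper subdomain of $\C$ these estimates characterize type and cotype, and the weights are optimal (Theorem \ref{thm:simply}). This converse fails on some other plane domains (Example \ref{ex:cantor}).

Second, we solve the two-weight problem behind \eqref{eq:VW}. Replace the two pairs of lines by measures $dx\,d\mu(y)$ and $dx\,d\nu(y)$, where $\mu$ and $\nu$ are arbitrary finite measures. Theorems \ref{thm:type} and \ref{thm:cotype} say exactly when the resulting estimates characterize type and cotype. The answer depends on a quotient $m$ of Laplace transforms of $\mu$ and $\nu$. The cotype estimate holds if and only if $X$ has cotype $q$ and the estimate holds for scalars. The type estimate behaves differently. With $\frac1r=\frac1p-\frac12$, it holds for scalars if and only if $m$ is uniformly in $L^{r,\infty}$ on an explicit family of intervals. It holds for all spaces of type $p$ if and only if $m$ is uniformly in $L^{r,p}$ on these intervals.

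Besides \cite{VW}, the closest earlier result is the characterization of type and cotype by Besov embeddings due to Kalton, van Neerven, Veraar and Weis \cite{KNVW}. Their Lemma 2.1 is \eqref{eq:intro} for functions with spectrum in a cube, and their theorem is the real variable counterpart of the case of power weights. Refinements for lattices are in \cite{Ver}, and applications to multipliers are in \cite{RV}. Type alone was recently shown to be insufficient for another endpoint estimate, the Stein--Tomas inequality, in \cite{SS}. For scalar embeddings of Hardy and weighted Bergman spaces see \cite{Dur,PR,Mom}. We compute the scalar constants only for comparison.

The proof of \eqref{eq:intro} discretizes a continuous frame. This is usually done through the solution of the Kadison--Singer problem \cite{MSS}, as in \cite{FS}. Here an elementary random construction suffices. It combines Mecke's formula \cite{LP} with the leave-one-out resolvent identity from random matrix theory (see e.g.\ \cite{MR}). For the two-weight theorems we split the frequency axis into intervals adapted to one of the measures, in the spirit of Lusky's block decompositions \cite{Lus}. The necessity of the $L^{r,p}$-condition is shown on a quotient of a space of Pisier and Xu \cite{PX}.

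\section{Preliminaries}

Background on the notions in this section can be found in \cite{HNVW,Nee}. Banach spaces are complex and nonzero, Hilbert spaces are separable, and measure spaces are $\sigma$-finite with separable $L^2$-space. Let $(\gamma_j)$ be independent standard complex Gaussian variables. For $1\le p\le2\le q<\infty$ let $\tau_p(X),c_q(X)\in[1,\infty]$ be the least constants such that
\[\frac1{c_q(X)}\Big(\sum_j\|x_j\|^q\Big)^{\frac1q}\le\Big\|\sum_j\gamma_jx_j\Big\|_{L^2(\Omega;X)}\le\tau_p(X)\Big(\sum_j\|x_j\|^p\Big)^{\frac1p}\]
for all finite sequences in $X$. They are finite exactly when $X$ has Rademacher type $p$ and cotype $q$, respectively.

For $h$ in a Hilbert space $H$ we write $h\otimes x$ for the operator $g\mapsto(g,h)x$. The space $\gamma(H,X)$ is the completion of the finite rank operators in the norm given by $\|\sum h_j\otimes x_j\|_\gamma=\|\sum\gamma_jx_j\|_{L^2(\Omega;X)}$ for orthonormal $(h_j)$. A strongly measurable $f:S\to X$ which is weakly in $L^2(S)$ defines the operator $I_fg=\int_Sgf$. We put $\|f\|_{\gamma(S;X)}=\|I_f\|_\gamma$, with value $\infty$ if $I_f$ is undefined or not in $\gamma(L^2(S),X)$. This norm is finite on $C_c^\infty(\R;X)$.

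\begin{facts}\label{facts}
The ideal property $\|TU\|_\gamma\le\|T\|_\gamma\|U\|$ has the following consequences.
\begin{enumerate}[(a)]
\item If $U:L^2(S)\to L^2(S')$ is a contraction and $\lb g,x^*\rb=U\lb f,x^*\rb$ for all $x^*\in X^*$, then $\|g\|_{\gamma(S';X)}\le\|f\|_{\gamma(S;X)}$. Equality holds if $U$ is an isometry.
\item If $\sum_{j=1}^n|(h,e_j)|^2\le A^2\|h\|^2$ for all $h\in H$, then
\[\Big\|\sum_je_j\otimes x_j\Big\|_\gamma\le A\tau_p(X)\Big(\sum_j\|x_j\|^p\Big)^{\frac1p},\qquad\Big(\sum_j\|Te_j\|^q\Big)^{\frac1q}\le Ac_q(X)\|T\|_\gamma.\]
\end{enumerate}
\end{facts}

For a function $g\ge0$ on an interval $J$ we use the Lorentz quasi-norm in the form
\[\|g\|_{L^{r,s}(J)}=\big\|\big(2^j|E_j|^{1/r}\big)_{j\in\Z}\big\|_{\ell^s},\qquad E_j=\{\xi\in J:2^{j-1}<g(\xi)\le2^j\},\]
where null sets $E_j$ are omitted. For $r<\infty$ this is equivalent to $\|t^{1/r}g^*(t)\|_{L^s(dt/t)}$, with $g^*$ the decreasing rearrangement. For $r=\infty$ it is equivalent to $\|g\|_\infty$. The Fourier transform is normalized to be unitary. We fix a nonzero $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$.

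\section{General results for $\gamma$-norms and weights}

\subsection{Bessel families}

A measurable map $v:(S,\lambda)\to H$ is a \emph{Bessel family} if $\int_S|(h,v(z))|^2\,d\lambda(z)\le\|h\|^2$ for all $h\in H$. All our upper estimates come from the next result, in which the integrals are taken over $\{v\ne0\}$.

\begin{proposition}\label{prop:bessel}
Let $v$ be a Bessel family and $1\le p\le2\le q<\infty$.
\begin{enumerate}[$(1)$]
\item Let $X$ have type $p$ and let $F:S\to X$ be strongly measurable. If the right-hand side below is finite, then $Th=\int_S(h,v)F\,d\lambda$ defines an element of $\gamma(H,X)$, and
\[\|T\|_\gamma\le\Lambda\tau_p(X)\Big(\int_S\|F\|^p\|v\|^{2-p}\,d\lambda\Big)^{\frac1p}.\]
\item Let $X$ have cotype $q$. Every $T\in\gamma(H,X)$ satisfies
\[\Big(\int_S\|Tv\|^q\|v\|^{2-q}\,d\lambda\Big)^{\frac1q}\le\Lambda c_q(X)\|T\|_\gamma.\]
\end{enumerate}
\end{proposition}

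\begin{proof}
Replacing $v,F,\lambda$ by $v/\|v\|$, $F/\|v\|$, $\|v\|^2\lambda$, we may assume $\|v\|\equiv1$. Then $(h,v)\in L^2\cap L^\infty\subseteq L^{p'}$, so the integral defining $Th$ in (1) converges absolutely. By exhaustion we may also assume $0<\lambda(S)<\infty$.

Let $n$ be a Poisson variable with mean $\lambda(S)$, and let $z_1,z_2,\dots$ have law $\lambda/\lambda(S)$, all independent. Put
\[v_j=v(z_j),\qquad G=\sum_{j\le n}v_j\otimes v_j,\qquad G_j=G-v_j\otimes v_j.\]
Conditioning on $n$ and using $k\,\mathbb P(n=k)=\lambda(S)\mathbb P(n=k-1)$ gives Mecke's formula
\begin{equation}\label{eq:mecke}
\E\sum_{j\le n}\Phi(z_j,G_j)=\int_S\E\,\Phi(z,G)\,d\lambda(z)
\end{equation}
for nonnegative or Bochner integrable $\Phi$. In particular $\E G\le I$. Since $(3+t)^{-1}\ge\frac14-\frac1{16}(t-1)$ for $t\ge0$, the operator $Q=\E(3+G)^{-1}$ satisfies $Q\ge\frac14I$. Define
\[e_j=Q^{-1}(3+G_j)^{-1}v_j,\qquad j\le n.\]
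We have $(3+G)(3+G_j)^{-1}v_j=(1+b_j)v_j$, where $b_j=((3+G_j)^{-1}v_j,v_j)\in[0,\frac13]$. Hence $e_j=(1+b_j)Q^{-1}(3+G)^{-1}v_j$. As $t(3+t)^{-2}\le\frac1{12}$, every realization satisfies
\[\sum_{j\le n}|(h,e_j)|^2\le\frac{16}9\big(G(3+G)^{-2}Q^{-1}h,Q^{-1}h\big)\le\frac{16}9\cdot\frac{16}{12}\|h\|^2=\Lambda^2\|h\|^2.\]
Thus Facts \ref{facts}(b) applies with $A=\Lambda$. Moreover $\E\,Q^{-1}(3+G)^{-1}v(z)=v(z)$ for each $z$.

In (1), formula \eqref{eq:mecke} therefore gives $T=\E\sum_{j\le n}e_j\otimes F(z_j)$ in $\gamma(H,X)$, and so
\[\|T\|_\gamma\le\Lambda\tau_p(X)\,\E\Big(\sum_{j\le n}\|F(z_j)\|^p\Big)^{\frac1p}\le\Lambda\tau_p(X)\Big(\int_S\|F\|^p\,d\lambda\Big)^{\frac1p}.\]
In (2), Jensen's inequality and \eqref{eq:mecke} give
\[\int_S\|Tv\|^q\,d\lambda\le\int_S\E\|TQ^{-1}(3+G)^{-1}v\|^q\,d\lambda=\E\sum_{j\le n}\|Te_j\|^q\le\big(\Lambda c_q(X)\|T\|_\gamma\big)^q.\qedhere\]
\end{proof}

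Type and cotype will be recovered by a standard gliding hump argument.

\begin{lemma}\label{lem:hump}
Let $\lambda,\lambda'$ be measures on $S$ and $1<s<\infty$. Suppose that $h_n\to0$ pointwise, and that $\|h_n\|_{L^2(\lambda)}=a$ and $\|h_n\|_{L^s(\lambda')}=b$ are finite and independent of $n$. Given $x_1,\dots,x_K\in X$, one can choose $n_1<\dots<n_K$ so that the norms of $\sum_kh_{n_k}x_k$ in $\gamma(\lambda;X)$ and $L^s(\lambda';X)$ are arbitrarily close to
\[a\Big\|\sum_k\gamma_kx_k\Big\|_{L^2(\Omega;X)}\quad\text{and}\quad b\Big(\sum_k\|x_k\|^s\Big)^{\frac1s}.\]
\end{lemma}

\begin{proof}
The sequences $h_n$, $|h_n|$ and $|h_n|^{s-1}$ are weakly null in $L^2(\lambda)$, $L^s(\lambda')$ and $L^{s'}(\lambda')$. The inequality
\[\big|\|x+y\|^s-\|x\|^s-\|y\|^s\big|\lesssim_s\|x\|^{s-1}\|y\|+\|x\|\|y\|^{s-1}\]
then shows that $\|g+h_nx\|_s^s\to\|g\|_s^s+b^s\|x\|^s$ for every $g\in L^s(\lambda';X)$. Choosing the $n_k$ inductively, we obtain the assertion on the $L^s$-norm and also make the Gram matrix of the $h_{n_k}$ close to $a^2I$. The $\gamma$-norm is a continuous function of this matrix.
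\end{proof}

\subsection{Weights on the strip}

Let $S_\alpha=\{z:|\operatorname{Im}z|<\alpha\}$ with $0<\alpha<\infty$, and write $f_y(x)=f(x+iy)$. By a \emph{weight} on the strip we mean a nonzero finite positive Borel measure $\sigma$ on $(-\alpha,\alpha)$. The $L^s$-norm and the $\gamma$-norm with respect to $dx\,d\sigma(y)$ are denoted by $\|f\|_{L^s_\sigma}$ and $\|f\|_{\gamma_\sigma}$. For $1\le s<\infty$ put
\[N_{\sigma,s}(\xi)=\Big(\int e^{-sy\xi}\,d\sigma(y)\Big)^{\frac1s},\qquad\xi\in\R.\]
This function is smooth, positive and log-convex.

Let $\cO(X)$ be the space of holomorphic $f:S_\alpha\to X$ which are bounded on $S_\beta$ for every $\beta<\alpha$. Some growth restriction is needed already in \eqref{eq:VW}, as the function $\exp(\cosh(\frac{\pi z}{2b})-z^2)$ shows. Let $\cE(X)\subseteq\cO(X)$ consist of the entire functions
\[f(z)=\frac1{\sqrt{2\pi}}\int_\R\hat f(\xi)e^{iz\xi}\,d\xi,\qquad\hat f\in C_c^\infty(\R;X).\]
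For these $\widehat{f_y}=e^{-y\xi}\hat f$. The map sending $g$ to $(x,y)\mapsto\mathcal F^{-1}(e^{-y\xi}g/N_{\sigma,2})(x)$ is an isometry from $L^2(\R)$ into $L^2(dx\,d\sigma)$. So Facts \ref{facts}(a) gives
\begin{equation}\label{eq:plancherel}
\|f\|_{\gamma_\sigma}=\|N_{\sigma,2}\hat f\|_{\gamma(\R;X)},\qquad f\in\cE(X).
\end{equation}

\begin{lemma}\label{lem:dense}
Let $\mu,\nu$ be weights and $1\le p,q<\infty$. If $\|f\|_{\gamma_\mu}\le C\|f\|_{L^p_\nu}$ holds on $\cE(X)$, then it holds on $\cO(X)$. The same is true of $\|f\|_{L^q_\mu}\le C\|f\|_{\gamma_\nu}$.
\end{lemma}

\begin{proof}
Let $f\in\cO(X)$ have finite right-hand side and put $f^\eps(z)=e^{-\eps(z^2+\alpha^2)}f(z)$. By Cauchy's theorem the $f^\eps_y$ are Schwartz functions with $\widehat{f^\eps_y}=e^{-y\xi}\widehat{f^\eps_0}$. Multiply these transforms by $\zeta(\xi/R)$, where $\zeta\in C_c^\infty(\R)$ and $0\le\zeta\le\zeta(0)=1$. Letting $R\to\infty$ and then $\eps\to0$, we get a sequence in $\cE(X)$ which converges to $f$ locally uniformly.

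In the first case we can arrange convergence in $L^p_\nu$ as well, by dominated convergence. The sequence is then Cauchy in the $\gamma_\mu$-norm, and testing with functionals identifies its limit as $I_f$. In the second case the $\gamma_\nu$-norms are at most $\|f\|_{\gamma_\nu}$ by Facts \ref{facts}(a), and Fatou's lemma applies.
\end{proof}

We call a compact interval $[\xi,\eta]$, $\xi<\eta$, \emph{$(\sigma,s)$-flat} if
\[N_{\sigma,s}(\xi)\,N_{\sigma,s}(\eta)\le e^{2/s}\,N_{\sigma,s}\big(\tfrac{\xi+\eta}2\big)^2.\]
On such an interval $N_{\sigma,s}$ is comparable to an exponential. We also need the probability densities, with respect to $\sigma$,
\[P_\xi(y)=e^{-sy\xi}N_{\sigma,s}(\xi)^{-s}.\]

\begin{lemma}\label{lem:flat}
Fix $\sigma$ and $s$, and write $N=N_{\sigma,s}$.
\begin{enumerate}[$(1)$]
\item Subintervals of flat intervals are flat. Let $J=[\xi,\eta]$ be flat and let $\widetilde N(t)=ce^{-y_Jt}$ be the exponential which agrees with $N$ at $\xi$ and $\eta$. Then for $t\in J$,
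\[N(t)\le\widetilde N(t)\le e^{2/s}N(t),\qquad\min(P_\xi,P_\eta)\le P_t\le e^2\max(P_\xi,P_\eta).\]
Moreover $\int\min(P_\xi,P_\eta)\,d\sigma\ge\frac12e^{-2}$.
\item If $f\in\cE(X)$ and $\hat f$ is supported in $J$, then $\|f\|_{L^s_\sigma}\le2c\|f_{y_J}\|_{L^s(\R;X)}$.
\item For each $R>0$ there are points $-R=\xi_0<\dots<\xi_n=R$ and a Borel map $\iota:(-\alpha,\alpha)\to\{0,\dots,n\}$ such that the intervals $J_k=[\xi_k,\xi_{k+1}]$ are flat and
\[\int_{\{\iota=l\}}P_{\xi_k}\,d\sigma\le e^{1-|k-l|},\qquad0\le k,l\le n.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi=s\log N$ and
\[\Delta(\xi,\eta)=\frac{\phi(\xi)+\phi(\eta)}2-\phi\Big(\frac{\xi+\eta}2\Big)=\frac12\int_\xi^\eta\min(t-\xi,\eta-t)\phi''(t)\,dt.\]
Flatness means $\Delta\le1$. The integral shows that $\Delta$ is monotone and superadditive as a function of the interval. Direct computation gives
\begin{equation}\label{eq:affinity}
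\int\sqrt{P_\xi P_\eta}\,d\sigma=e^{-\Delta(\xi,\eta)}.
\end{equation}

(1): The function $s\log(\widetilde N/N)$ is concave, vanishes at the endpoints of $J$ and is at most $1$ at the midpoint. So it lies between $0$ and $2$ on $J$. For $t=(1-\theta)\xi+\theta\eta$ we have $P_t=P_\xi^{1-\theta}P_\eta^\theta(\widetilde N(t)/N(t))^s$, which gives the bounds on $P_t$. By \eqref{eq:affinity} and Cauchy--Schwarz,
\[e^{-2}\le\int\min(P_\xi,P_\eta)\,d\sigma\int\max(P_\xi,P_\eta)\,d\sigma\le2\int\min(P_\xi,P_\eta)\,d\sigma.\]

(2): For $y\ge y_J$ we have $\widehat{f_y}(t)=e^{-(y-y_J)\xi}e^{-(y-y_J)|t-\xi|}\widehat{f_{y_J}}(t)$. The middle factor is the symbol of a modulated Poisson kernel, so $\|f_y\|_s\le e^{-(y-y_J)\xi}\|f_{y_J}\|_s$. For $y\le y_J$ the same holds with $\eta$ in place of $\xi$. Both exponentials have norm $c$ in $L^s(\sigma)$.

(3): Let $\xi_{k+1}\le R$ be the largest point for which $[\xi_k,\xi_{k+1}]$ is flat. Then $\Delta(\xi_k,\xi_{k+1})=1$ unless $\xi_{k+1}=R$. By superadditivity the process stops, and $\Delta(\xi_k,\xi_l)\ge l-k-1$ for $k<l$. Let $\iota(y)$ be the first $l$ which maximizes $P_{\xi_l}(y)$. On $\{\iota=l\}$ we have $P_{\xi_k}\le\sqrt{P_{\xi_k}P_{\xi_l}}$, and \eqref{eq:affinity} finishes the proof.
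\end{proof}

\section{Sharp embeddings under type and cotype}

\subsection{Statement of the main results}

A \emph{reproducing kernel subspace} of $L^2(S,\lambda)$ is a space $\cH$ of measurable functions on $S$ which is a Hilbert space in the $L^2$-norm and has bounded point evaluations. Its kernel on the diagonal is
\[\kappa(z)=\sup\{|h(z)|^2:h\in\cH,\ \|h\|_2\le1\}.\]
All functions in $\cH$ vanish on $\{\kappa=0\}$, and we discard this set.

\begin{theorem}[Embeddings without loss of domain]\label{thm:kernel}
Let $\cH$ be a reproducing kernel subspace of $L^2(S,\lambda)$. Let $f:S\to X$ be strongly measurable with $\lb f,x^*\rb\in\cH$ for all $x^*\in X^*$.
\begin{enumerate}[$(1)$]
\item If $X$ has type $p\in[1,2]$, then $\|f\|_{\gamma(S;X)}\le\Lambda\tau_p(X)\|\kappa^{\frac1p-\frac12}f\|_{L^p(S;X)}$.
\item If $X$ has cotype $q\in[2,\infty)$, then $\|\kappa^{\frac1q-\frac12}f\|_{L^q(S;X)}\le\Lambda c_q(X)\|f\|_{\gamma(S;X)}$.
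\end{enumerate}
\end{theorem}

\begin{theorem}[Simply connected domains]\label{thm:simply}
Let $D\subsetneq\C$ be a simply connected domain with area measure, let $d_D(z)=\operatorname{dist}(z,\partial D)$, and let $1<p\le2\le q<\infty$.
\begin{enumerate}[$(1)$]
\item $X$ has type $p$ if and only if $\|f\|_{\gamma(D;X)}\lesssim\|d_D^{1-2/p}f\|_{L^p(D;X)}$ for all holomorphic $f:D\to X$.
\item $X$ has cotype $q$ if and only if $\|d_D^{1-2/q}f\|_{L^q(D;X)}\lesssim\|f\|_{\gamma(D;X)}$ for all holomorphic $f:D\to X$.
\end{enumerate}
Let $\eps$ be a bounded positive Borel function with $\eps(t)\to0$ as $t\downarrow0$. Even for $X=\C$, the weight in $(1)$ cannot be multiplied by $\eps(d_D)$, and the weight in $(2)$ cannot be divided by it.
\end{theorem}

In the next two theorems $\mu$ and $\nu$ are arbitrary weights on the strip, and all quantities may be infinite.

\begin{theorem}[Two-weight characterization of type]\label{thm:type}
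Let $1<p\le2$ and $\frac1r=\frac1p-\frac12$. Put
\[m=\frac{N_{\mu,2}}{N_{\nu,p}},\qquad B_s=\sup\big\{\|m\|_{L^{r,s}(J)}:J\text{ is }(\nu,p)\text{-flat}\big\}.\]
Let $C(X)$ be the least constant in
\begin{equation}\label{eq:type}
\|f\|_{\gamma_\mu}\le C\|f\|_{L^p_\nu},\qquad f\in\cO(X).
\end{equation}
Then for every Banach space $X$,
\[\tau_p(X)B_\infty\lesssim_pC(X)\lesssim\tau_p(X)B_p.\]
Both bounds are attained: $C(\C)\eqsim_pB_\infty$, and there is a space $X_p$ of type $p$, depending only on $p$, with $C(X_p)\eqsim_pB_p$.

In particular, \eqref{eq:type} always implies type $p$, and it is equivalent to type $p$ if and only if $B_p<\infty$.
\end{theorem}

\begin{theorem}[Two-weight characterization of cotype]\label{thm:cotype}
Let $2\le q<\infty$ and $\frac1r=\frac12-\frac1q$. Put
\[m=\frac{N_{\mu,q}}{N_{\nu,2}},\qquad B=\sup\Big\{|J|^{1/r}\min_Jm:J\text{ is }(\mu,q)\text{-flat}\Big\}.\]
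For every Banach space $X$, the least constant $C(X)$ in
\begin{equation}\label{eq:cotype}
\|f\|_{L^q_\mu}\le C\|f\|_{\gamma_\nu},\qquad f\in\cO(X),
\end{equation}
satisfies $C(X)\eqsim_qc_q(X)B$. In particular, \eqref{eq:cotype} holds if and only if $X$ has cotype $q$ and $B<\infty$.
\end{theorem}

\begin{remark}
\
\begin{enumerate}[(i)]
\item The estimates \eqref{eq:VW} are the case $\mu=\delta_a+\delta_{-a}$, $\nu=\delta_b+\delta_{-b}$.
\item For $\alpha<\pi$ the map $z\mapsto e^z$ transfers both theorems to sectors, with the measures $\frac{dt}t\,d\mu(\theta)$ and $\frac{dt}t\,d\nu(\theta)$ in polar coordinates.
\item We do not know the best absolute constant in Theorem \ref{thm:kernel}. The case $\cH=\ell^2$ shows that it is at least $1$. Also, when $B_\infty<\infty=B_p$, Theorem \ref{thm:type} does not describe the individual spaces which satisfy \eqref{eq:type}.
\end{enumerate}
\end{remark}

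\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Let $K_z\in\cH$ represent evaluation at $z$, and let $\Pi$ be the orthogonal projection onto $\cH$. Put $v(z)=\overline{K_z}\in L^2(S)$. Then $\|v\|^2=\kappa$ and $(g,v(z))=\overline{(\Pi\bar g)(z)}$, so $v$ is a Bessel family. Testing with functionals gives
\[I_fg=\int_S(g,v(z))f(z)\,d\lambda(z),\qquad I_fv(z)=f(z).\]
Apply Proposition \ref{prop:bessel} with $F=f$ and $T=I_f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simply}]
Let $\cH$ be the Bergman space of $D$. For any conformal map $\psi$ of $D$ onto the unit disc,
\[\kappa=\frac{|\psi'|^2}{\pi(1-|\psi|^2)^2}\eqsim d_D^{-2}\]
by Koebe's theorem. If the right-hand side in (1) is finite, then $d_D\|f\|$ is bounded by the mean value inequality. Hence $\|f\|^2=(d_D\|f\|)^{2-p}d_D^{p-2}\|f\|^p$ is integrable, and $f$ belongs weakly to $\cH$. This is also the case if the right-hand side in (2) is finite. So Theorem \ref{thm:kernel} gives both estimates.

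For the converse choose $z_n\in D$ with $d_D(z_n)\to0$, and Riemann maps $\psi_n$ with $\psi_n(z_n)=0$. Put $h_n=\pi^{-1/2}\psi_n'$. For fixed $z$ we have $|\psi_n(z)|\to1$, so $|h_n|=\kappa^{1/2}(1-|\psi_n|^2)\to0$ pointwise. The substitution $w=\psi_n(z)$ gives
\begin{equation}\label{eq:hn}
\int_D|h_n|^s\kappa^{1-\frac s2}=\frac1\pi\int_{|w|<1}(1-|w|^2)^{s-2}=\frac1{s-1},\qquad1<s<\infty.
\end{equation}
Lemma \ref{lem:hump} now shows that the two estimates imply type $p$ and cotype $q$.

Finally, $d_D(\psi_n^{-1}(w))\to0$ for each $w$ by the distortion theorem. With the extra factor $\eps(d_D)^s$ the integral \eqref{eq:hn} therefore tends to $0$, and with $\eps(d_D)^{-s}$ it tends to $\infty$. Since $\|h_n\|_2=1$, the weights are optimal.
\end{proof}

The upper bounds in Theorems \ref{thm:type} and \ref{thm:cotype} use a common construction. By Lemma \ref{lem:dense} we may take $f\in\cE(X)$, with $\hat f$ supported in $[-R,R]$. Let $\xi_k$, $J_k$, $\iota$ and $P_\xi$ be as in Lemma \ref{lem:flat}, where $(\sigma,s)=(\nu,p)$ for type and $(\sigma,s)=(\mu,q)$ for cotype. Put
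\[E_{kj}=\{\xi\in J_k:2^{j-1}<m(\xi)\le2^j\},\qquad a_{kj}=2^j|E_{kj}|^{1/r},\]
keeping only the finitely many pairs with $|E_{kj}|>0$. Given measures $\rho_k$ of mass at most $1$ and functions $0\le\psi_{kjy}\le\one_{E_{kj}}$, define
\begin{equation}\label{eq:family}
v(k,j,x,y)=\big[\xi\mapsto(2\pi)^{-\frac12}e^{ix\xi}\psi_{kjy}(\xi)\big]\in L^2(\R).
\end{equation}
Give the component $(k,j)$ the measure $dx\,d\rho_k(y)$. The sets $E_{kj}$ are essentially disjoint, so $v$ is a Bessel family by Plancherel's theorem. Also $\|v\|^2\le|E_{kj}|$.

\begin{proof}[Proof of Theorem \ref{thm:type}]
Write $M=N_{\mu,2}$ and $N=N_{\nu,p}$.

\emph{Step 1: upper bounds.} Put $w_k=\min(P_{\xi_k},P_{\xi_{k+1}})$ and $A_k=\{|\iota-k|\le5\}$. By Lemma \ref{lem:flat},
\[\int_{A_k}w_k\,d\nu\ge\tfrac12e^{-2}-2\sum_{l\ge6}e^{1-l}\ge\tfrac1{25}.\]
Let $\rho_k$ be the probability measure proportional to $\one_{A_k}w_k\nu$. Each point lies in at most $11$ of the sets $A_k$, so
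\begin{equation}\label{eq:overlap}
\sum_kw_k^{-1}\rho_k\le275\,\nu.
\end{equation}
For $\xi\in J_k$ we have
\begin{equation}\label{eq:symbol}
M(\xi)e^{y\xi}=m(\xi)P_\xi(y)^{-1/p}\le m(\xi)w_k(y)^{-1/p}.
\end{equation}
We may therefore use \eqref{eq:family} with $\psi_{kjy}=2^{-j}w_k(y)^{1/p}Me^{y\xi}\one_{E_{kj}}$. Let
\[F(k,j,x,y)=2^jw_k(y)^{-1/p}f(x+iy).\]
Then $\int_\R(h,v)F\,dx=\int_{E_{kj}}hM\hat f\,d\xi$ for every $y$. So the operator in Proposition \ref{prop:bessel}(1) is $I_{M\hat f}$. By \eqref{eq:plancherel}, \eqref{eq:overlap} and $1-\frac p2=\frac pr$,
\[\|f\|_{\gamma_\mu}^p\le(\Lambda\tau_p(X))^p\sum_{k,j}a_{kj}^p\int\|f_y\|_p^p\,\frac{d\rho_k(y)}{w_k(y)}\le275\,(\Lambda\tau_p(X)B_p)^p\|f\|_{L^p_\nu}^p.\]

For $X=\C$ we use instead the inequality $\|g\hat u\|_2\lesssim_p\|g\|_{L^{r,\infty}}\|u\|_p$ of \cite[Theorem 1.11]{Hor}. With \eqref{eq:symbol} it gives
\[\|\one_{J_k}M\hat f\|_2^p\lesssim_pB_\infty^p\,w_k(y)^{-1}\|f_y\|_p^p.\]
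Integrate against $\rho_k$ and sum over $k$. Since $\ell^p\subseteq\ell^2$, \eqref{eq:overlap} yields $C(\C)\lesssim_pB_\infty$.

\emph{Step 2: lower bounds.} Let $J$ be flat, and put $\widetilde m=M/\widetilde N$ with $\widetilde N$ from Lemma \ref{lem:flat}. Then $\widetilde m\le m\le e^2\widetilde m$ on $J$. Let $u\in\cE(X)$ have spectrum in $J$, and apply \eqref{eq:type} to the function with $\hat f=\hat u/\widetilde N$. As $cf_{y_J}=u$, Lemma \ref{lem:flat}(2) and \eqref{eq:plancherel} give
\[\|\widetilde m\hat u\|_{\gamma(\R;X)}\le2C(X)\|u\|_{L^p(\R;X)}.\]
Since $\widetilde m$ is log-convex, $J$ is a union of at most two intervals on which $\widetilde m$ is monotone. After a translation and possibly a reflection, the restriction of $\widetilde m$ to such an interval becomes a nonincreasing function $g:[0,L]\to(0,\infty)$ with
\begin{equation}\label{eq:mult}
\|g\hat u\|_{\gamma(\R;X)}\le A\|u\|_{L^p(\R;X)},\qquad\hat u\in C_c^\infty((0,L);X),
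\end{equation}
where $A=2C(X)$.

For $X=\C$, the choice $\hat u=\chi(\cdot/t)$ gives $t^{1/r}g(t)\lesssim_pA$ for $0<t\le L$. Hence $B_\infty\lesssim_pC(\C)$. Lemma \ref{lem:hump}, applied to the translates $h(\cdot-n)$ of an arbitrary $h\in\cE(\C)$, gives $C(X)\ge\tau_p(X)C(\C)$ for every $X$.

If $p=2$, then $B_2\eqsim B_\infty$ and we take $X_2=\C$. If $p<2$, Proposition \ref{prop:extremal} below provides a space $X_p$ for which \eqref{eq:mult} implies $\|g\|_{L^{r,p}}\lesssim_pA$. Thus $B_p\lesssim_pC(X_p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cotype}]
Now write $M=N_{\mu,q}$ and $N=N_{\nu,2}$.

\emph{Step 1: every flat $J$ satisfies $\|m\|_{L^{r,1}(J)}\lesssim_qB$.} Let $\widetilde M$ be the exponential from Lemma \ref{lem:flat}. This time $\widetilde m=\widetilde M/N$ is log-\emph{concave}, and $m\le\widetilde m\le em$ on $J$. Let $m_0=\max_J\widetilde m$ and $I_n=\{\xi\in J:\widetilde m(\xi)\ge e^{-n}m_0\}$. These sets are intervals, and $|I_n|\le n|I_1|$ for $n\ge1$ by concavity. Since $I_1$ is flat,
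\[\|m\|_{L^{r,1}(J)}\lesssim_q\sum_{n\ge1}e^{-n}m_0|I_n|^{1/r}\lesssim m_0|I_1|^{1/r}\le e^2B.\]

\emph{Step 2: upper bound.} Put $W_k=e^2\max(P_{\xi_k},P_{\xi_{k+1}})$. By Lemma \ref{lem:flat}(3) there is an absolute constant $C_0$ such that the measures
\[\rho_k=C_0^{-1}e^{|k-\iota|/2}W_k\,\mu\]
have mass at most $1$. On $J_k$ we have $e^{-y\xi}/N=mP_\xi(y)^{1/q}\le mW_k(y)^{1/q}$. So we may use \eqref{eq:family} with $\psi_{kjy}=2^{-j}W_k(y)^{-1/q}e^{-y\xi}N^{-1}\one_{E_{kj}}$. Let $T=I_{N\hat f}$, and let $f^{kj}$ be the entire function with Fourier transform $\one_{E_{kj}}\hat f$. Then
\[Tv(k,j,x,y)=2^{-j}W_k(y)^{-1/q}f^{kj}(x+iy),\qquad\|v\|^{2-q}\ge|E_{kj}|^{-q/r}.\]
Proposition \ref{prop:bessel}(2) and \eqref{eq:plancherel} give
\begin{equation}\label{eq:pieces}
\int\sum_{k,j}a_{kj}^{-q}e^{|k-\iota(y)|/2}\|f^{kj}_y\|_q^q\,d\mu(y)\le C_0\big(\Lambda c_q(X)\|f\|_{\gamma_\nu}\big)^q.
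\end{equation}
By Step 1, $\sum_{k,j}a_{kj}e^{-|k-\iota(y)|/(2q)}\lesssim_qB$ for every $y$. Since $f=\sum f^{kj}$, H\"older's inequality bounds $\|f_y\|_q^q$ by $B^q$ times the integrand in \eqref{eq:pieces}, up to a constant depending on $q$. Hence $C(X)\lesssim_qc_q(X)B$.

\emph{Step 3: lower bound.} Let $J=[\xi,\eta]$ be flat and $\chi_J(t)=\chi((t-\xi)/|J|)$. Define $h\in\cE(\C)$ by $\hat h=\chi_J/M$. Then $\|h\|_{L^2_\nu}=\|\chi_J/m\|_2\le|J|^{1/2}/\min_Jm$. By Bernstein's inequality and Lemma \ref{lem:flat}(1),
\[|J|^{\frac1q}\|h_y\|_q\gtrsim h(iy)=\frac1{\sqrt{2\pi}}\int\chi_J(t)P_t(y)^{\frac1q}\,dt\gtrsim|J|\min(P_\xi(y),P_\eta(y))^{\frac1q}.\]
Integration gives $\|h\|_{L^q_\mu}\gtrsim|J|^{1-1/q}$, and so $C(\C)\gtrsim B$. Finally $C(X)\ge c_q(X)C(\C)$ by Lemma \ref{lem:hump}, applied to translates as before.
\end{proof}

\subsection{An extremal space of type $p$}

Fix $1<p<2$. For $u:[0,4\pi]\to\C$ put
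\[\omega_n(u)=\frac1n\sup_{0\le t_0\le\dots\le t_n\le4\pi}\sum_{k=1}^n|u(t_k)-u(t_{k-1})|,\qquad|u|_V=\Big(\sum_{n\ge1}\omega_n(u)^p\Big)^{\frac1p}.\]
This is the seminorm of the interpolation space $(BV,L^\infty)_{1/p',p}$. The type of these spaces was found by Pisier and Xu \cite{PX}. We include a proof of the case we need.

\begin{lemma}\label{lem:PX}
For trigonometric polynomials $u_1,\dots,u_K$,
\[\E\Big|\sum_i\gamma_iu_i\Big|_V^p\lesssim_p\sum_i|u_i|_V^p.\]
\end{lemma}

\begin{proof}
For a trigonometric polynomial $u$ and $l\in\Z$, put $t_0=0$ and let $t_{k+1}$ be the first $t\in(t_k,4\pi]$ with $|u(t)-u(t_k)|=2^l$. Suppose that this stops after $n_l$ steps. Then $\omega_n(u)\ge2^l$ for $n\le n_l$, whence $\sum_l2^{lp}n_l\le2|u|_V^p$. Let $u^l(t)=u(t_k)$ for the largest $t_k\le t$, and put $d^l=u^l-u^{l+1}$. Then $u=u(0)+\sum_ld^l$ uniformly, $|d^l|\le3\cdot2^l$, and $d^l$ is a step function with at most $n_l+n_{l+1}$ jumps.

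Decompose each $u_i$ in this way. Put $Y_l=\sum_i\gamma_id_i^l$, and let $b_l$ be the total number of jumps of $d^l_1,\dots,d^l_K$. The function $\Theta=\sum_l2^l\one_{[0,b_l)}$ is nonincreasing on $\R_+$, and
\[\|\Theta\|_p^p\le2^p\sum_l2^{lp}b_l\lesssim\sum_i|u_i|_V^p.\]

Fix $l$ and carry out the $b=b_l$ jumps one at a time from left to right, breaking ties arbitrarily. This produces random variables $Z_0,\dots,Z_b$, and $Y_l$ runs through a subsequence of them. Between steps $a$ and $a'$ at most $|a-a'|$ of the functions change, so
\[\E|Z_a-Z_{a'}|^2\le36\cdot4^l|a-a'|.\]
For $1\le2^j\le b$ let $\Sigma_j$ be the $\ell^2$-norm of the increments of $Z$ over the dyadic subintervals of $[0,b]$ of length $2^j$. Then $\E\Sigma_j^2\le36\cdot4^lb$. An interval with integer endpoints splits into dyadic intervals, with at most two of each length. So Cauchy--Schwarz gives
\[n\,\omega_n(Y_l)\le\sum_{1\le2^j\le b}\min(2n,2^{-j}b)^{1/2}\,\Sigma_j.\]
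It follows that $\|\omega_n(Y_l)\|_{L^2(\Omega)}\lesssim2^lb/n$ if $b\le n$, and that $\|\omega_n(Y_l)\|_{L^2(\Omega)}\lesssim2^l(b/n)^{1/2}(1+\log(b/n))$ otherwise. Fix $\theta\in(\frac12,\frac1p)$. Both bounds are $\lesssim_p2^l\int_0^{b/n}\min(1,t^{\theta-1})\,dt$. Summing over $l$ we obtain
\[\Big\|\omega_n\Big(\sum_i\gamma_iu_i\Big)\Big\|_{L^2(\Omega)}\lesssim_p\int_0^\infty\Theta(nt)\min(1,t^{\theta-1})\,dt.\]
Now $\sum_{n\ge1}\Theta(nt)^p\le\|\Theta\|_p^p/t$, and $t^{-1/p}\min(1,t^{\theta-1})$ is integrable on $\R_+$. Minkowski's inequality in $\ell^p$ completes the proof.
\end{proof}

The test functions in \eqref{eq:mult} must have positive spectrum. To obtain them we divide out the nonpositive frequencies, as in the classical example $L^1/\overline{H^1}$.

\begin{proposition}\label{prop:extremal}
There is a Banach space $X_p$ of type $p$ with the following property. If a nonincreasing $g:[0,L]\to(0,\infty)$ satisfies \eqref{eq:mult} for $X=X_p$, then $\|g\|_{L^{r,p}(0,L)}\lesssim_pA$, where $\frac1r=\frac1p-\frac12$.
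\end{proposition}

\begin{proof}
\emph{Step 1: the space.} Let $\e_k(t)=e^{ikt}$. On $\operatorname{span}\{\e_k:k\ge1\}$ put
\[\|w\|=\inf\big\{|w+w'|_V:w'\in\operatorname{span}\{\e_k:k\le0\}\big\}.\]
For $j\ge0$ define a multiplier on trigonometric polynomials by
\[D_j\e_k=(1-|2^{-j}k-1|)_+\,(e^{i\pi2^{-j}k}-1)\,\e_k.\]
Its symbol vanishes for $k\le0$ and has modulus at least $\frac12$ for $2^{j-1}\le k\le2^j$. The operator $D_j$ is the difference with step $\pi2^{-j}$, followed by convolution with a modulated Fej\'er kernel. Cutting the circle into $2^{j+1}$ equal arcs, we find for normalized measure that
\[\|D_jw\|_{L^1(\T)}\le\|w(\cdot+\pi2^{-j})-w\|_{L^1(\T)}\le\omega_{2^{j+1}}(w).\]
Since $n\omega_n$ is nondecreasing and $D_jw'=0$, it follows that
\begin{equation}\label{eq:besov}
\sum_{j\ge0}2^j\|D_jw\|_{L^1(\T)}^p\le2\|w\|^p.
\end{equation}
In particular $\|\cdot\|$ is a norm. Let $X_p$ be the completion. Lemma \ref{lem:PX} passes to the quotient, so $X_p$ has type $p$ by the Kahane--Khintchine inequality.

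\emph{Step 2: the test function.} As $g$ is nonincreasing, it suffices to prove
\[\sum_{l=1}^n\big((2^{-l}L)^{1/r}g(2^{-l}L)\big)^p\lesssim_pA^p\]
for each $n\ge1$. If $g$ is replaced by $g(\lambda\,\cdot)$ on $[0,L/\lambda]$, then \eqref{eq:mult} holds with $\lambda^{-1/r}A$, and the sum is multiplied by $\lambda^{-p/r}$. So we may assume $L=2^n$.

Put $\beta_k=(1-|k|/L)/k$ for $0<|k|<L$. For every $x\in\R$ the polynomial $\sum_{0<|k|<L}\beta_ke^{ikx}\e_k$ has derivative $i(F_L(x+\cdot)-1)$, where $F_L$ is the Fej\'er kernel. Its variation on $[0,4\pi]$ is therefore at most $8\pi$. As $p>1$, this gives
\[\sup_{x\in\R}\Big\|\sum_{k=1}^{L-1}\beta_ke^{ikx}\e_k\Big\|_{X_p}\lesssim_p1.\]
Define $u$ by $\hat u(\xi)=\sum_{k=1}^{L-1}\beta_k\chi(\xi-k+1)\e_k$. Then $u$ is the product of the above sum and a fixed Schwartz function, so $\|u\|_{L^p(\R;X_p)}\lesssim_p1$. The translates of $\chi$ have disjoint supports, and $g\ge g(k)$ on $[k-1,k]$. Hence \eqref{eq:mult} and the contraction principle give
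\[\|Z\|_{L^2(\Omega;X_p)}\lesssim_pA,\qquad Z=\sum_{k=1}^{L-1}\gamma_k\beta_kg(k)\e_k.\]

Let $0\le j<n$. There are at least $2^{j-1}$ integers $k\in[2^{j-1},2^j]$, and they satisfy $\beta_kg(k)\ge2^{-j-1}g(2^j)$. So at each point of $\T$ the Gaussian variable $D_jZ$ has variance $\gtrsim2^{-j}g(2^j)^2$, and $\E\|D_jZ\|_{L^1(\T)}\gtrsim2^{-j/2}g(2^j)$. By \eqref{eq:besov},
\[\sum_{j=0}^{n-1}\big(2^{j/r}g(2^j)\big)^p\lesssim\sum_j2^j\,\E\|D_jZ\|_{L^1(\T)}^p\le2\,\E\|Z\|^p\lesssim_pA^p.\qedhere\]
\end{proof}

\section{Applications}

\subsection{Approaching the boundary of the strip}

Let $0<b<\alpha$ and $\nu=\delta_b+\delta_{-b}$. Then $N_{\nu,s}(\xi)^s$ lies between $e^{sb|\xi|}$ and $2e^{sb|\xi|}$, so all intervals $[0,R]$ and $[-R,0]$ are $(\nu,s)$-flat. The same applies to $\mu=\delta_a+\delta_{-a}$ with $0\le a<b$. For this pair $m\eqsim e^{-(b-a)|\xi|}$ in both theorems. Hence for $1<p\le2\le q<\infty$ the best constants in \eqref{eq:VW} are
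\[\eqsim_p\tau_p(X)(b-a)^{\frac12-\frac1p}\qquad\text{and}\qquad\eqsim_qc_q(X)(b-a)^{\frac1q-\frac12}.\]
These rates can also be derived from \cite{KNVW}. The next result allows $\mu$ to reach the lines $\operatorname{Im}z=\pm b$.

\begin{corollary}\label{cor:hardy}
Let $1<p<2<q<\infty$ and $\nu=\delta_b+\delta_{-b}$. Let $\mu$ be a symmetric weight supported in $[-b,b]$, and put $U(t)=\mu\{y:b-|y|\le t\}$.
\begin{enumerate}[$(1)$]
\item The estimate \eqref{eq:type} holds for all spaces of type $p$ if and only if
\[\int_0^b\big(t^{1-2/p}U(t)\big)^{p/2}\,\frac{dt}t<\infty.\]
It holds for $X=\C$ if and only if $t^{1-2/p}U(t)$ is bounded.
\item If $t^{1-q/2}U(t)$ is bounded, then \eqref{eq:cotype} is equivalent to cotype $q$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $s=2$ in (1) and $s=q$ in (2). Then $m(\xi)^s\eqsim\int e^{-s(b-|y|)|\xi|}\,d\mu(y)$, and therefore
\[U(1/|\xi|)^{1/s}\lesssim m(\xi)\lesssim\sum_{n\ge1}e^{-n}U(n/|\xi|)^{1/s}.\]
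In (1), $m$ is comparable to a nonincreasing function of $|\xi|$, and $[0,R]$ is flat for all $R$. For $\ell\in\{p,\infty\}$ it follows that
\[B_\ell\eqsim\|\xi^{1/r}m(\xi)\|_{L^\ell(\R_+,d\xi/\xi)}\eqsim\|t^{-1/r}U(t)^{1/2}\|_{L^\ell(\R_+,dt/t)}.\]
In (2) we get $m(\xi)\lesssim|\xi|^{-1/r}$. Every interval $J$ contains a point with $|\xi|\ge|J|/2$, so $B<\infty$.
\end{proof}

The boundedness conditions here are those of Duren \cite{Dur}. As an example, put $t=b-|y|$ and $d\mu=t^{2/p-2}\log^{-\beta}(eb/t)\,dy$ on $(-b,b)$. Then \eqref{eq:type} holds for scalars exactly when $\beta\ge0$, and it characterizes type $p$ exactly when $\beta>2/p$. For cotype the critical weight $t^{q/2-2}\,dy$ needs no logarithmic correction.

\subsection{Other reproducing kernels}

Let $X$ have type $p$ and cotype $q<\infty$. We list three instances of Theorem \ref{thm:kernel}.
\begin{enumerate}[(i)]
\item For holomorphic functions on the unit ball of $\C^n$ with normalized volume, \eqref{eq:intro} holds with $\kappa=(1-|z|^2)^{-n-1}$. The constants do not depend on $n$.
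\item For harmonic functions on an open set $D\subsetneq\R^n$, the mean value property gives $\kappa(x)\le|B(x,d_D(x))|^{-1}$. So \eqref{eq:intro} holds with this bound in place of $\kappa$. An extension to harmonic functions was suggested in \cite[Remark 4.5]{VW}.
\item For functions on $\R^n$ with spectrum in an arbitrary set $E$ of finite positive measure, $\kappa=(2\pi)^{-n}|E|$. Thus \cite[Lemma 2.1]{KNVW} extends from cubes to all such sets, at the cost of the factor $\Lambda$.
\end{enumerate}

Although Theorem \ref{thm:kernel} holds on every domain, its converse needs some hypothesis, even in the plane.

\begin{example}\label{ex:cantor}
Let $1<p<2$. We construct a plane domain with nonzero Bergman space $\cH$ such that $\int|h|^p\kappa^{1-p/2}=\infty$ for all nonzero $h\in\cH$. On this domain the estimate $\|f\|_\gamma\lesssim\|\kappa^{1/p-1/2}f\|_p$ for $f$ weakly in $\cH$ imposes no condition on $X$.

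Fix $2^{2/p'}<\beta<2$. Let $\ell_k=\exp(-c\beta^k)$, with $c$ so large that $\ell_k\le\ell_{k-1}/100$. Start from an interval of length $\ell_0$, and at step $k$ keep the two end intervals of length $\ell_k$ of each interval. Let $E$ be the resulting Cantor set and $D=\C\setminus E$.

Let $I$ be an interval of generation $k\ge1$, with centre $a_I$ and sibling $I'$. The natural probability measure $\sigma_I$ on $E\cap I$ has logarithmic energy $\lesssim\sum_{j\ge0}2^{-j}\beta^{k+j}\lesssim\beta^k$. Put $h_I(z)=\int(z-t)^{-1}\,d(\sigma_I-\sigma_{I'})(t)$. Its squared $L^2(\C)$-norm is $2\pi$ times the energy of $\sigma_I-\sigma_{I'}$, so $h_I\in\cH$ and $\|h_I\|_2^2\lesssim\beta^k$. On the annulus $A_I=\{\ell_k<|z-a_I|<\ell_{k-1}/10\}$ we have $|z-a_I||h_I(z)|\ge\frac23-\frac18$. Hence $\kappa\gtrsim\beta^{-k}|z-a_I|^{-2}$ on $A_I$.

Let $h\in\cH$, and let $\pi_I$ be its contour integral around $I$. Polar coordinates and Jensen's inequality give
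\[\int_{A_I}|h|^p\kappa^{1-p/2}\gtrsim|\pi_I|^p\beta^{kp/2}.\]
Suppose some period is nonzero. By additivity, the sum of $|\pi_I|$ over generation $k$ is then bounded below for large $k$. The $2^k$ annuli of that generation are disjoint, so
\[\int_D|h|^p\kappa^{1-p/2}\gtrsim2^{k(1-p)}\beta^{kp/2}\to\infty.\]
Suppose all periods vanish, and fix $z\in D$. Since $h(\infty)=0$, Cauchy's formula holds on the circles $|\zeta-a_I|=t$ of generation $k$, with the kernel $(z-\zeta)^{-1}-(z-a_I)^{-1}$. Averaging over $t\in(\ell_k,2\ell_k)$ gives $|h(z)|\lesssim_z2^k\ell_k\|h\|_2$ for large $k$. Hence $h=0$.
\end{example}

\end{document}
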